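\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{A short proof of simultaneous optimality\\ in isotonic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jordan, M\"uhlemann and Ziegel showed that isotonic regression for an
identifiable functional has solutions that are optimal under all elementary
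loss functions at once, and that min-max formulas give the smallest and the
largest of them. We prove this for every finite partial order by one chain of
three inclusions at a fixed threshold. The proof needs no prior existence
result and no comparison of minimizers at different thresholds.

Two further short arguments describe all solutions by a single partition of the
covariates and, for total orders, show that the pool-adjacent-violators
algorithm returns a solution.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider real responses $y_1,\dots,y_n$ observed at covariate values
$z_1<\dots<z_n$. The increasing function that fits them best in the least
squares sense is
\begin{equation}\label{eq:classical}
\hat g(z_\ell)=\max_{i\le \ell}\,\min_{j\ge i}\,\bar y_{i:j}
=\min_{j\ge \ell}\,\max_{i\le j}\,\bar y_{i:j},
\end{equation}
where $\bar y_{i:j}$ is the average of $y_i,\dots,y_j$. This formula and the
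pool-adjacent-violators (PAV) algorithm that evaluates it go back to
\citet{Ayer1955} and \citet{Brunk1955}, among others. The same function is
optimal under every Bregman loss \citep[Theorem~1.10]{Barlow1972}, and
\citet{RW1980} obtained such formulas on partial orders for functionals with
the Cauchy mean value property.

\citet{JMZ}, hereafter JMZ, replace the mean by any functional that is defined
through an identification function. The functional may be set-valued, as
quantiles are, and the covariates may be partially ordered. Their main result
says that the analogues of \eqref{eq:classical} for the lower and the upper
functional value are optimal under all elementary loss functions in the sense
of \citet{Ehm2016}, and that they enclose every other function with this
property. It is Theorem~\ref{thm:main} below, which comprises Propositions
3.6, 3.7, 4.8 and 4.10 of JMZ together with the existence of the two extreme
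solutions.

Each elementary loss function belongs to a threshold $\eta$ and sees only the
superlevel set $\{g\ge\eta\}$ of a fit $g$. JMZ compare optimal sets at
different thresholds (their Lemma~4.3), select a nested family along the
rationals and complete it by limits (Lemma~4.6), turn that family into a
function (Proposition~4.5), and finally identify this function with the min-max
formula. Building a function from threshold problems is also the approach of
\citet{BJ1970}, \citet{HQ2003} and \citet[Section~8.2]{Bach2013}; see
\citet{Topkis1978} for the general theory of monotone minimizers. Other proofs
work with a fixed loss function. For least squares, one inserts the level sets
of the projection, which is known to exist, into the formula
\citep[Theorem~1.4.4]{RWD1988}. For total orders,
\citet[Theorem~4.4]{MD2020} first characterize the minimizers and then check
the formula against this characterization, using a mean value property. For
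coercive convex losses on partial orders, \citet[Theorem~1.8]{CG2026} obtain
the formulas by reduction to total variation denoising on a graph.

In this paper, we show that there is no need to construct a solution
beforehand, or to characterize one. At a fixed threshold, a maximal or minimal
optimal set is contained in the superlevel set of the max-min formula, and it
contains that of the min-max formula. Since max-min never exceeds min-max, the
three sets coincide. Existence, both formulas and both bounds can be read off
from this. The ingredients are not new: the reduction to superlevel sets, the
sign conditions at an optimal set, and the set identity behind the max-min
inequality all occur in JMZ (Section~4, in particular Proposition~4.7 and
Lemma~4.9). Our contribution is the observation that they suffice.

Section~\ref{sec:func} fixes the setting, and Section~\ref{sec:minmax} gives
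the proof. JMZ also characterize the solutions between the two extreme ones
and prove the validity of the PAV algorithm. We treat these results in
Sections~\ref{sec:partition} and~\ref{sec:total}. None of our proofs relies on
a result from the literature.

\section{Functionals and elementary loss functions}\label{sec:func}

Let $(\cZ,\preceq)$ be a nonempty finite partially ordered set, and let $(Z,Y)$
be a random vector in $\cZ\times\R$ with finite support. Points of $\cZ$ may
have probability zero. Monotonicity is always meant in the weak sense, and we
put $\bar\R=[-\infty,\infty]$, $\sup\emptyset=-\infty$ and
$\inf\emptyset=\infty$. The following two definitions are those of JMZ.

\begin{definition}
An \emph{identification function} is a map $V\colon\R\times\R\to\R$ that is
increasing and left-continuous in its first argument. For $A\subseteq\cZ$, let
$v_A(\eta)=\E[\one\{Z\in A\}V(\eta,Y)]$ and
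\[
T_A^-=\sup\{\eta: v_A(\eta)<0\},\qquad T_A^+=\inf\{\eta: v_A(\eta)>0\}.
\]
The value on $A$ of the \emph{functional} induced by $V$ is the interval
$T_A=[T_A^-,T_A^+]\subseteq\bar\R$.
\end{definition}

For instance, $V(\eta,y)=\eta-y$ gives the mean, and
$V(\eta,y)=\one\{\eta>y\}-\alpha$ gives the interval of $\alpha$-quantiles. We
use only that $v_A(\eta)$ is additive in $A$, and increasing and
left-continuous in $\eta$.

Call $\eta\in\R$ \emph{regular} if it is none of the finitely many values
$T_A^\pm$, $A\subseteq\cZ$. For regular $\eta$, the monotonicity of $v_A$ gives
\begin{equation}\label{eq:sign}
\eta<T_A^-\iff v_A(\eta)<0,\qquad\quad \eta>T_A^+\iff v_A(\eta)>0.
\end{equation}

\begin{definition}
The \emph{elementary loss function} at $\eta\in\R$ is
\[
S_\eta(t,y)=\bigl(\one\{\eta\le t\}-\one\{\eta\le y\}\bigr)V(\eta,y).
\]
A \emph{solution} is an increasing function $g\colon\cZ\to\bar\R$ that, for
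every $\eta\in\R$, minimizes $\E S_\eta(g(Z),Y)$ among all increasing
functions.
\end{definition}

By integration, a solution is also optimal under every mixture
$\int S_\eta\,\mathrm{d}H(\eta)$ with a nonnegative measure $H$, whenever the
expected losses are defined. For the mean, these mixtures are the Bregman
losses \citep{Ehm2016}.

A set $x\subseteq\cZ$ is an \emph{upper set} if $z\in x$ and $z\preceq z'$
imply $z'\in x$. The family $\cX$ of upper sets contains $\emptyset$ and $\cZ$
and is closed under union and intersection. The letters $x,k,u$ always denote
upper sets. Let $X(\eta)$ be the nonempty family of those $x\in\cX$ that
minimize $v_x(\eta)$.

\begin{lemma}\label{lem:level}
An increasing function $g$ is a solution if and only if
$\{g\ge\eta\}\in X(\eta)$ for all $\eta\in\R$. It suffices to check this for
regular $\eta$.
\end{lemma}
\begin{proof}
Up to a term not involving $g$, the expected loss $\E S_\eta(g(Z),Y)$ equals
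$v_{\{g\ge\eta\}}(\eta)$. The set $\{g\ge\eta\}$ is an upper set, and every
upper set $x$ arises in this way, from $g=\eta-1+\one_x$. This proves the
first statement. For the second, fix $\eta$ and $x$. Every $\theta<\eta$ close
enough to $\eta$ is regular and satisfies $\{g\ge\theta\}=\{g\ge\eta\}$. Hence
$v_{\{g\ge\eta\}}(\theta)\le v_x(\theta)$, and we let $\theta\uparrow\eta$.
\end{proof}

\section{Results for partial orders}\label{sec:partial}

\subsection{The min-max formulas}\label{sec:minmax}

We can now state and prove the main result of JMZ.

\begin{theorem}\label{thm:main}
For either choice of sign and every $z\in\cZ$,
\begin{equation}\label{eq:main}
\max_{x:\,z\in x}\ \min_{k\subsetneq x}\ T^\pm_{x\setminus k}
\;=\;\min_{k:\,z\notin k}\ \max_{x\supsetneq k}\ T^\pm_{x\setminus k}.
\end{equation}
Denote this value by $g^\pm(z)$. Then $g^-$ and $g^+$ are solutions, and every
solution $g$ satisfies $g^-\le g\le g^+$.
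\end{theorem}
\begin{proof}
Fix the sign, and let $f(z)$ and $h(z)$ be the left and the right side of
\eqref{eq:main}. The function $f$ is increasing, because raising $z$ enlarges
the range of the outer maximum. Moreover, $f\le h$: if $z\in x$ and
$z\notin k$, then the set
\[
x\setminus(x\cap k)=(x\cup k)\setminus k
\]
occurs both in the inner minimum for $x$ and in the inner maximum for $k$.

Let $\eta$ be regular. Choose $u\in X(\eta)$ minimal under inclusion if the
sign is $-$, and maximal if it is $+$. Since $u$ minimizes $v_x(\eta)$,
\[
v_{u\setminus k}(\eta)\le0\quad\text{for all }k\subsetneq u,\qquad
v_{x\setminus u}(\eta)\ge0\quad\text{for all }x\supsetneq u.
\]
By the choice of $u$, the first inequality is strict for the sign $-$, and the
second is strict for the sign $+$. In both cases, \eqref{eq:sign} turns them
into $T^\pm_{u\setminus k}>\eta$ and $T^\pm_{x\setminus u}<\eta$. Taking $u$ as
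the outer set in \eqref{eq:main}, we get $f>\eta$ on $u$ and $h<\eta$ outside
$u$. Therefore,
\begin{equation}\label{eq:chain}
u\subseteq\{f\ge\eta\}\subseteq\{h\ge\eta\}\subseteq u.
\end{equation}

As the regular thresholds are dense, $f=h$. As $\{f\ge\eta\}=u\in X(\eta)$,
this function is a solution by Lemma~\ref{lem:level}. Finally, if $g$ is any
solution, then $\{g\ge\eta\}\in X(\eta)$, so the minimal $u$ can be chosen
inside this set and the maximal $u$ can be chosen to contain it. Thus
$\{g^-\ge\eta\}\subseteq\{g\ge\eta\}\subseteq\{g^+\ge\eta\}$ for all regular
$\eta$, which gives $g^-\le g\le g^+$.
\end{proof}

Closure of $\cX$ under union and intersection enters only in the inequality
$f\le h$. It is lost when isotonicity is replaced by unimodality, and then a
simultaneously optimal fit need not exist (JMZ, Section~5).

\subsection{A partition that describes all solutions}\label{sec:partition}

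An increasing function between $g^-$ and $g^+$ need not be a solution. To find
those that are, we cut $\cZ$ along optimal sets for as long as possible. Such
cuts underlie the algorithms of \citet{HQ2003} and \citet{LR2014}, and the
resulting blocks are a version of the principal partition in submodular
optimization \citep{Fujishige2005}.

We say that $x$ \emph{splits} a set $Q$ if $Q\cap x$ and $Q\setminus x$ are
both nonempty. For $A\subseteq\cZ$, let
$m_A(\eta)=\min_{x\in\cX}v_{A\cap x}(\eta)$. By additivity,
\begin{equation}\label{eq:super}
m_{A\cup B}\ge m_A+m_B\quad\text{for disjoint }A,B.
\end{equation}

\begin{lemma}\label{lem:partition}
There is a partition $\cQ$ of $\cZ$ such that $m_\cZ=\sum_{Q\in\cQ}m_Q$ on
$\R$, and $v_{Q\cap u}>m_Q$ on $\R$ whenever $u$ splits $Q\in\cQ$.
\end{lemma}
\begin{proof}
The trivial partition has the first property. Among all partitions that have
it, take one with the most blocks. Suppose that $u$ splits a block $Q$ into
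$A=Q\cap u$ and $B=Q\setminus u$, and that $v_A(\theta)=m_Q(\theta)$ for some
$\theta$. Comparing $u$ with $u\cap x$ and $u\cup x$ gives
\[
v_{A\setminus x}(\theta)\le0\le v_{B\cap x}(\theta)\quad\text{for all }x.
\]
For $\eta\le\theta$, the left inequality persists, so $m_A(\eta)=v_A(\eta)$ and
\[
m_Q(\eta)\le\min_x v_{Q\cap(u\cup x)}(\eta)=m_A(\eta)+m_B(\eta).
\]
For $\eta\ge\theta$, the right inequality persists, so $m_B(\eta)=0$ and
\[
m_Q(\eta)\le\min_x v_{Q\cap(u\cap x)}(\eta)=m_A(\eta)+m_B(\eta).
\]
By \eqref{eq:super}, $m_Q=m_A+m_B$ on $\R$. So we could replace $Q$ by $A$ and
$B$, contradicting the choice of the partition.
\end{proof}

The definition of $T_A$ and the left-continuity of $v_A$ show that, for
$t\in\bar\R$,
\begin{equation}\label{eq:member}
t\in T_A\iff
v_A(\eta)\le0\text{ for all }\eta\le t\ \text{ and }\
v_A(\eta)\ge0\text{ for all }\eta>t.
\end{equation}
With this, the lemma yields a complete characterization.

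\begin{theorem}\label{thm:all}
Let $\cQ$ be as in Lemma~\ref{lem:partition}.
\begin{enumerate}[label=(\alph*)]
\item An upper set lies in $X(\eta)$ if and only if it is a union of blocks
that includes every block with $v_Q(\eta)<0$ and no block with $v_Q(\eta)>0$.
\item An increasing function is a solution if and only if, on every block $Q$,
it is constant with a value in $T_Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $v_x=\sum_Q v_{Q\cap x}$ and $m_\cZ=\sum_Q m_Q$. Hence $x\in X(\eta)$
if and only if $v_{Q\cap x}(\eta)=m_Q(\eta)$ for every block $Q$. By the lemma,
this minimum is attained only with $Q\cap x\in\{\emptyset,Q\}$, so it equals
$\min\{0,v_Q(\eta)\}$. This proves (a). Part (b) follows from (a),
Lemma~\ref{lem:level} and \eqref{eq:member}.
\end{proof}

For functionals that are single-valued on sets of positive probability, (b)
contains Proposition~4.17 of JMZ and shows that the solution is almost surely
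unique. For set-valued functionals, JMZ phrase their characterization as rules
that produce further solutions from two given ones. These rules follow as well.

\begin{corollary}\label{cor:rules}
Let $g_1,g_2$ be solutions, and let $X=\bigcup_{\eta\in\R}X(\eta)$.
\begin{enumerate}[label=(\alph*)]
\item Let $g$ be increasing with $g_1\le g\le g_2$. If all sets $\{g\ge\eta\}$
lie in $X$, or if $g$ is constant on each set $\{g_1=a,\,g_2=b\}$, then $g$ is
a solution.
\item The family $X$ is closed under union and intersection.
\item Let $a<\eta\le b$ be real, $C=\{g_1=a,\,g_2=b\}$,
$u=\{g_1\ge a,\,g_2\ge b\}$, and $u\setminus C\subseteq x\subseteq u$. Then
\[
x\cup\{g_1\ge\eta\}\in X(\eta)\iff T^-_{u\setminus x}\le a.
\]
Both statements hold if no point of $C\cap x$ is comparable to a point of
$C\setminus x$.
\end{enumerate}
\end{corollary}
\begin{proof}
We use Theorem~\ref{thm:all} throughout.
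\begin{enumerate}[label=(\alph*)]
\item Under either condition, $g$ is constant on each block $Q$, with a value
between two elements of the interval $T_Q$.
\item Let $x\in X(\eta)$ and $k\in X(\theta)$ with $\eta\le\theta$. Since
$v_Q(\eta)\le v_Q(\theta)$ for all blocks, $x\cup k\in X(\eta)$ and
$x\cap k\in X(\theta)$.
\item The set $x\cup\{g_1\ge\eta\}$ lies between $\{g_1\ge\eta\}$ and
$\{g_1\ge\eta\}\cup\{g_2\ge\eta\}$, which both belong to $X(\eta)$. It splits
no block outside $C$ and agrees with $x$ on $C$. So it belongs to $X(\eta)$ if
and only if $x$ splits no block $Q\subseteq C$.

Each such block has $a,b\in T_Q$, so $v_Q=m_Q=0$ on $(a,b]$ by
\eqref{eq:member}. By Lemma~\ref{lem:partition}, the function
$v_{Q\setminus x}=v_Q-v_{Q\cap x}$ is therefore negative on $(a,b]$ if $x$
splits $Q$, and zero on $(a,b]$ otherwise. Summing over $Q\subseteq C$, we find
that $T^-_{u\setminus x}\ge b$ if some block is split, and
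$T^-_{u\setminus x}\le a$ if none is.

In the incomparable case, $k=u\setminus(C\cap x)$ is an upper set. Then
$v_{Q\setminus x}=v_{Q\cap k}\ge m_Q=0$ on $(a,b]$, so no block is split.
\qedhere
\end{enumerate}
\end{proof}

Parts (a) and (b) contain Propositions 3.8 and 4.11 and Corollary~4.12 of JMZ.
Part (c) corresponds to their Propositions 4.14 and 4.15, which the preprint
states with $x$ in place of $x\cup\{g_1\ge\eta\}$. For partial orders, the
additional set cannot be omitted.

\begin{example}
Consider the median on three incomparable points $z_1,z_2,z_3$, each with two
equally weighted responses, namely $\{0,3\}$, $\{0,3\}$ and $\{1,2\}$. Take
$g_1=g^-=(0,0,1)$, $g_2=g^+=(3,3,2)$, $a=0$ and $b=3$. Then
$C=u=\{z_1,z_2\}$, and $x=\{z_1\}$ satisfies $T^-_{u\setminus x}=a$. But
$x\notin X(1)$, because every member of $X(1)$ contains $z_3$.
\end{example}

\section{Specialization to total orders}\label{sec:total}

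Let $\cZ=\{z_1<\dots<z_n\}$, and write $i{:}j$ for $\{z_i,\dots,z_j\}$. The
nonempty upper sets are the sets $i{:}n$, so Theorem~\ref{thm:main} gives the
smallest and the largest solution as
\[
g^\pm(z_\ell)=\max_{i\le\ell}\,\min_{j\ge i}\,T^\pm_{i:j}
=\min_{j\ge\ell}\,\max_{i\le j}\,T^\pm_{i:j}.
\]
If $C=i{:}j$ in Corollary~\ref{cor:rules}(c), then $u=i{:}n$ and
$\{g_1\ge\eta\}\subseteq u\setminus C$. Hence, for $i<\ell\le j$ and
$\eta\in(a,b]$, the set $\ell{:}n$ lies in $X(\eta)$ if and only if
$T^-_{i:(\ell-1)}\le a$. This is Proposition~3.9 of JMZ.

It remains to treat the PAV algorithm, in the general form considered by JMZ.
It starts from the partition into singletons. A block $A$ may be pooled with
its right neighbor $B$ whenever $T_A^+\ge T_B^-$. The algorithm may stop
whenever some increasing function is constant on each current block $Q$ with a
value in $T_Q$, and it returns any such function. This is possible at the
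latest when no further pooling is allowed. The invariant in the next proof
plays the role of Proposition~3.10 of JMZ.

\begin{proposition}
Every function $g$ returned by the PAV algorithm is a solution.
\end{proposition}
\begin{proof}
We claim that every block $Q$ formed by the algorithm satisfies
$m_Q\ge\min\{0,v_Q\}$ on $\R$. This is clear for singletons. Suppose that it
holds for $A$ and $B$, and that they are pooled into $Q$. Every upper set
misses $A$ or contains $B$, so
\[
m_Q\ge\min\{m_B,\ m_A+v_B\}\ge\min\{0,v_B,v_Q\}.
\]
If $v_B(\eta)<\min\{0,v_Q(\eta)\}$ for some $\eta$, then
$v_B(\eta)<0<v_A(\eta)$. By left-continuity, $T_A^+<\eta\le T_B^-$, and the
pooling was not allowed. This proves the claim.

Summing over the final blocks and using \eqref{eq:member}, the claim and
\eqref{eq:super}, we obtain for every $\eta$ that
\[
v_{\{g\ge\eta\}}(\eta)=\sum_Q\min\{0,v_Q(\eta)\}
\le\sum_Q m_Q(\eta)\le m_\cZ(\eta).
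\]
Thus $\{g\ge\eta\}\in X(\eta)$, and Lemma~\ref{lem:level} applies.
\end{proof}

\end{document}
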